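\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bd}{\partial}

\title{Maintaining the Union of Unit Discs:\\ Optimal Insertions, and Deletions with Polylogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the output-sensitive maintenance of the union of $n$ unit discs in the plane. Let $k$ be the number of vertices of the union that an update creates or destroys. Agarwal, Cohen, Halperin, and Mulzer showed how to handle an insertion in $O((k+1)\log^2 n)$ time. We prove three results:
\begin{itemize}
\item[(i)] The boundary and the area of the union can be maintained under insertions in linear space and $O(k+\log n)$ amortized time. This is optimal.
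\item[(ii)] They can be maintained under insertions \emph{and deletions} in linear space and $O(k\log^2 n+\log^3 n)$ amortized time.
\item[(iii)] On a real RAM with elementary functions, maintaining the exact area requires $\Omega(n)$ amortized time per insertion, even if the boundary is not reported.
\end{itemize}
Results (ii) and (iii) answer two questions of Agarwal et al.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
Write $D(c)$ for the closed unit disc centered at $c$. Let $S$ be an initially empty set of unit discs, let $n$ be its current size, and let $U$ be its union. After each insertion or deletion we must report the circular arcs that enter and leave $\bd U$, as well as the new area of $U$. As in~\cite{ACHM}, an edge of $\bd U$ may be cut into $O(1)$ arcs. We denote by $k$ the number of vertices of $U$ that the update creates or destroys. The number of edges that change is between $\Omega(k)$ and $O(k+1)$. Although $U$ has $O(n)$ vertices~\cite{KLPS}, the values of $k$ can add up to $\Theta(n^2)$ over $n$ insertions, so the cost per change can dominate the running time.

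We use a real RAM with square roots. Our algorithms are deterministic. They use the floor function only to locate grid cells, and $\arctan$ only to compute areas. The discs that occur are assumed to be in general position: no two circles are tangent, no three share a point, the centers and intersection points have distinct $x$-coordinates and distinct $y$-coordinates, and there are no coincidences with the grids defined below.

\paragraph{Related work.}
Agarwal, Cohen, Halperin, and Mulzer~\cite{ACHM} gave a linear-size structure with $O((k+1)\log^2 n)$ worst-case insertion time. We know of no better published bound. They asked whether deletions can also be handled in an output-sensitive manner, and whether the area can be maintained in sublinear time per update.

Faster structures exist for related query problems. De Berg et al.~\cite{BBJW} support insertions and point queries in a union of unit discs in $O(\log n)$ time. Wang and Zhao~\cite{WZ} answer unit-disc emptiness queries on a point set in $O(\log n)$ time, with $O(\log^{1+\varepsilon}n)$ amortized time per update. Neither structure maintains $\bd U$, and storing all vertices of $U$ in such a structure would still cost a logarithmic factor per change. Bhore et al.~\cite{BBCW} maintain an \emph{approximation} of the volume of a union in polylogarithmic time. For discs of arbitrary radii, Dallant and Iacono~\cite{DI} proved conditional polynomial lower bounds for maintaining whether the union covers a fixed rectangle.

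\paragraph{Our results.} We obtain the following.

\textbf{\textit{Insertions.}} Any $n$ insertions with total structural change $K$ can be processed online in $O(n\log n+K)$ time and $O(n)$ space (Theorem~\ref{thm:ins}). Unlike the bound of~\cite{ACHM}, ours is amortized. We borrow from that paper the use of a grid, the classification of discs by direction, and the passage from an arc to the set of centers of discs that touch it. The main new idea is a binary search that is suspended after one insertion and resumed at a later one. It certifies in constant amortized time that a long portion of $\bd U$ avoids the new disc.

\textbf{\textit{Insertions and deletions.}} Both operations can be supported in $O(k\log^2 n+\log^3 n)$ amortized time and $O(n)$ space (Theorem~\ref{thm:dyn}). The task is to find the holes between two opposite envelopes, each of which may change drastically inside $U$. We keep $O(\log n)$ nested persistent snapshots and repair each one by copying intervals from its predecessor. This builds on the logarithmic method~\cite{BS} and on path copying~\cite{DSST}. Eppstein's work on planar width~\cite{Epp} also exploits the small amortized change of an envelope under deletions alone.

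\textbf{\textit{Lower bounds.}} For almost every position of a new disc, computing the exact area takes time proportional to the number of new vertices, whatever the preprocessing (Theorem~\ref{thm:area}). The proof counts independent square roots, in the spirit of Shamos and Yuval~\cite{SY}.

\paragraph{Road map of the paper.}
Section~\ref{sec:env} develops search trees for envelopes, and Section~\ref{sec:local} reduces the problem to one grid cell. Sections~\ref{sec:ins} and~\ref{sec:dyn} present the two data structures. Section~\ref{sec:lb} contains the lower bounds, and Section~\ref{sec:concl} lists what remains open.

\section{Maintaining Envelopes of Unit Semicircles}\label{sec:env}

\subsection{Preliminaries}

Put $s(u)=\sqrt{1-u^2}$. Fix compact intervals $X,X'$ with $|x-\tau|<1$ for all $x\in X$ and $\tau\in X'$. For a point $p=(x,y)$ with $x\in X$, and for a compact set $Y$ of such points, define on $X'$
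\[
h_p(\tau)=y-s(x-\tau),\qquad H_Y=\min_{p\in Y}h_p,\qquad H^+_Y=\max_{p\in Y}h_p .
\]
The upper unit semicircle centered at $(\tau,\eta)$ passes through or above some point of $Y$ exactly when $\eta\ge H_Y(\tau)$. We then say that it \emph{hits} $Y$. Since $s$ is concave,
\begin{equation}\label{eq:M}
p_x\le q_x\quad\Longrightarrow\quad h_p-h_q\text{ is nondecreasing.}
\end{equation}
Minima and maxima preserve monotonicity. Hence, if $Y$ lies weakly to the left of $Y'$, then $H_Y-H_{Y'}$ and $H_Y^+-H^+_{Y'}$ are nondecreasing.

Suppose $Y$ is an arc of the lower semicircle of $D(c)$. Then $h_p(\tau)$ is convex in $p_x$ along $Y$. It is smallest at the abscissa nearest to $(c_x+\tau)/2$, and largest at an endpoint. So the graphs of $H_Y$ and $H_Y^+$ consist of $O(1)$ circular arcs.

An \emph{index} for a single point or such an arc is a leaf. In general, an index for $Y$ is a binary search tree whose keys divide $X'$ into intervals, and whose leaves refer to indexes of subsets $Y_i\subseteq Y$ such that $H_Y=H_{Y_i}$ on the $i$th interval. Keys may be $\pm\infty$, and each finite key $\beta$ stores $H_Y(\beta)$. The \emph{depth} is the number of levels after all references are expanded. Indexes for $H_Y^+$ are defined in the same way.

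When descending an index, we keep an interval on which the current subtree represents $H_Y$. A key that is not interior to this interval is passed without further work.

\subsection{Finding the intersection point of two envelopes}

Agarwal et al.~\cite{ACHM} intersect envelopes of general pseudo-lines by a search with backtracking. In our setting a local test suffices, as it does for lines~\cite{OvL}.

\begin{lemma}\label{lem:cross}
Let $Y$ lie weakly to the left, and $Y'$ weakly to the right, of a given line $x=x_0$. Given indexes of depth at most $d$, we can find in $O(d)$ time a value $\beta^*$, possibly infinite, such that $H_Y\le H_{Y'}$ up to $\beta^*$ and $H_Y\ge H_{Y'}$ from $\beta^*$ on. The same holds for $H^+$.
\end{lemma}

\begin{proof}
By~\eqref{eq:M}, $\phi=H_Y-h_{(x_0,0)}$ is nondecreasing and $\psi=H_{Y'}-h_{(x_0,0)}$ is nonincreasing. Evaluating them at the ends of $X'$ detects the cases $\beta^*=\pm\infty$. Otherwise we descend both indexes, maintaining an interval $[l,r]$ with $\phi(l)\le\psi(l)$ and $\phi(r)\ge\psi(r)$.

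Let $\beta,\beta'\in(l,r)$ be the current keys. If $\phi(\beta)\le\psi(\beta')$, then $\phi\le\psi$ at $\min(\beta,\beta')$, and we move $l$ there. Otherwise $\phi>\psi$ at $\max(\beta,\beta')$, and we move $r$ there. In either case one search descends. Once a search reaches a leaf, we compare directly at the keys of the other. Two leaves are intersected in $O(1)$ time. The proof for $H^+$ is identical.
\end{proof}

Let $Y_1,\dots,Y_r$ be ordered from left to right, with indexes of depth at most $d$. A \emph{composite} of these \emph{members} is an index for their union, formed by a balanced tree whose leaves refer to a subsequence of the members.

\begin{lemma}\label{lem:comp}
A composite has depth $d+O(\log r)$, uses $O(r)$ additional space, and can be built in $O(r(d+\log r))$ time. Suppose one member, or two consecutive members, are replaced by sets with the same $x$-projections whose envelopes are nowhere higher. Then the composite can be updated in $O(d+\log r)$ time.
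\end{lemma}

\begin{proof}
To concatenate two composites, apply Lemma~\ref{lem:cross}, split both trees at $\beta^*$, and join the left part of the first to the right part of the second. This takes $O(d+\log r)$ time, and $r-1$ concatenations build the composite.

For an update, split off the leaves before and after the replaced members. By~\eqref{eq:M}, each of these two parts is an index for the union of its own leaves. Concatenate them with the new members. Any unchanged member absent from the old tree is still unnecessary, because the resulting envelope is nowhere higher than the old one.
\end{proof}

\section{Reduction to a Grid Cell}\label{sec:local}

\subsection{Overview of the data structures}

We use four coordinate frames, obtained by rotations through multiples of $\pi/2$. In each frame, tile the plane with translates of the rhombus
\[
C=\{(x,y): |x|+|y|/2\le 0.01\}.
\]
The cells that meet a disc of $S$ are stored in a balanced tree. Each disc meets $O(1)$ cells.

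Fix a frame and a cell, which we may take to be $C$. A disc containing $C$ is \emph{full}. Any other disc $D(c)$ that meets $C$ has $0.98\le\|c\|\le1.02$. We call it
\begin{itemize}
\item a \emph{top} disc if $c_y>0$ and $|c_x|\le0.75$;
\item a \emph{bottom} disc if $c_y<0$ and $|c_x|\le0.8$;
\item a \emph{left} or \emph{right} disc otherwise, according to the sign of $c_x$.
\end{itemize}
Put $X=[-0.01,0.01]$ and $X'=[-0.8,0.8]$. Top and bottom discs have $|c_y|>0.5$. Within $C$, a top disc is therefore the region above its \emph{top arc} $f_c(x)=c_y-s(x-c_x)$, and a bottom disc is the region below its \emph{bottom arc} $g_c(x)=c_y+s(x-c_x)$.

On $X$, let $F$ be the minimum of the top arcs and $G$ the maximum of the bottom arcs. Dummy arcs centered at $(0,\pm10)$ keep both defined. We identify these functions with their graphs, and write $\hat x=(x,F(x))$. The \emph{window} $W$ is the set of $x$ such that $\hat x$ lies in $C$ and is not interior to a left, right, or full disc. The part of $\bd U\cap C$ contributed by top discs is the graph of $F$ over
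\[
Z=\{x\in W: F(x)\ge G(x)\}.
\]
Every crossing of $F$ and $G$ over $W$ is a vertex of $U$.

\begin{lemma}\label{lem:prop}
The following hold, whether or not the disc in question belongs to $S$.
\begin{description}
\item[(P1)] For a top arc $f$, the function $F-f$ increases along the arcs of $F$ whose centers lie to the left of that of $f$, and is nonincreasing afterwards. Thus $\{f<F\}$ is an interval. Each disc contributes at most one arc to $F$. Symmetric statements hold for $G$.
\item[(P2)] The line through any side of $C$ crosses $F$ at most once. Thus $X_C=\{x:\hat x\in C\}$ is an interval.
\item[(P3)] Over $X_C$, a left disc covers a prefix of $F$ and a right disc covers a suffix. Thus $W$ is an interval.
\end{description}
\end{lemma}

The proof is in Section~\ref{sec:prop}. Given a disc $D\notin S$ that meets $C$, a \emph{local query} reports the arcs of $\{\hat x:x\in Z\}\cap D$ from left to right. For the insertion of $D$, the parameter $k$ equals the number of vertices of $U$ in $D$ plus $|\bd U\cap\bd D|$. A local query therefore returns $O(k+1)$ arcs.

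\begin{lemma}\label{lem:global}
Given the answers to the local queries for $D$ in all frames and cells, we can compute $\bd U\cap D$, the arcs of $\bd D\setminus U$ in circular order, and the area of $D\setminus U$, in $O(k+\log n)$ time.
\end{lemma}

\begin{proof}
If $p\in C\cap\bd D(c)$ and $c-p$ is within angle $\pi/4$ of the upward direction, then $D(c)$ is a top disc. So clipping the answers in each frame to the corresponding quarter circles gives a partition of $\bd U\cap D$.

The points of $\bd U\cap\bd D$ arrive in $O(1)$ lists, each sorted by a coordinate. We separate each list between the two corresponding semicircles of $\bd D$ and merge. This sorts the points along $\bd D$ in $O(k+1)$ time. At each point, a local test tells whether $\bd D$ enters or leaves $U$.

If there are no such points, then $\bd D\subset U$ or $D\cap U=\emptyset$, because the radii are equal. The latter holds exactly when no arc was reported and no disc of $S$ meets a cell containing the center of $D$.

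Finally, the area of $U$ is $\frac12\int_{\bd U}(x\,dy-y\,dx)$, with each arc oriented counterclockwise about its center. The contribution of an added or removed arc takes $O(1)$ time to compute.
\end{proof}

An insertion thus consists of $O(1)$ local queries and local updates. For a deletion, we first remove $D$ from the local structures, then query with $D$, and exchange the roles of the added and removed arcs.

\subsection{Proof of Lemma~\ref{lem:prop}}\label{sec:prop}

If $a_x<c_x$, then $f_a-f_c$ is strictly increasing. Hence the arcs appear on $F$ in the order of their centers, and (P1) follows. The slopes of $F$ have absolute value at most $0.76/s(0.76)<2$, whereas the sides of $C$ have slopes $\pm2$. This gives (P2).

For (P3), let $D(c)$ be a right disc. Suppose its boundary meets $F$ at $p\in C$, on an arc centered at $a$. Write
\[
a-p=(\sin\alpha,\cos\alpha),\quad |\alpha|<\pi/2,\qquad c-p=(\sin\gamma,\cos\gamma),\quad 0<\gamma<\pi .
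\]
The rightward tangent of $F$ at $p$ is $(\cos\alpha,-\sin\alpha)$, and its inner product with $c-p$ is $\sin(\gamma-\alpha)$. If $c_x>0.8$, then $\sin\gamma>0.79>|\sin\alpha|$, so $|\alpha|<\gamma<\pi-|\alpha|$. Otherwise $c_y>0.5$ and $c_x>a_x$, so $\alpha<\gamma<\pi/2$. In both cases $\sin(\gamma-\alpha)>0$. Thus $F$ enters $D(c)$ at every such point, and never leaves it within $C$. Left discs are symmetric. \qed

\section{Maintaining the Union under Insertions}\label{sec:ins}

\subsection{The data structure}

Fix a cell, and let $N\ge16$ bound the number of discs that meet it. When this bound is exceeded, we double $N$ and rebuild the structure of Lemma~\ref{lem:stretch} below.

We keep $F$ as a sequence of $O(N)$ circular arcs, called \emph{pieces}; one arc of $F$ may consist of several pieces. The pieces of $F$ and the arcs of $G$ are stored in balanced trees with linked leaves. So are the $O(N)$ maximal intervals of $Z$, which we call \emph{chains}. Each chain points to the pieces containing its endpoints.

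A piece may be \emph{marked}. It then stores a \emph{witness}, an abscissa $x$ in its range with $F(x)\le G(x)$. This inequality persists, since insertions only lower $F$ and raise $G$. We do not require every piece that has a possible witness to be marked. A \emph{stretch} is a maximal sequence of consecutive unmarked pieces. The stretches are kept in a balanced tree, and a marked piece points to the stretch immediately to its right.

\begin{lemma}\label{lem:stretch}
Starting from $O(N)$ pieces, we can process $N$ insertions of top arcs, interleaved with markings, in $O(N\log N)$ total time and $O(N)$ space, so that every stretch always has an index of depth $O(\log N)$. In total, $O(N)$ pieces are created or marked, and the index of a stretch is created or modified $O(N)$ times.
\end{lemma}

We prove this in Section~\ref{sec:stretch}. An ordinary search in an index takes $O(\log N)$ time to decide whether a bottom arc hits the stretch, and to find a piece that it hits. This is too slow to do for every stretch that an insertion concerns. The next lemma lets successive insertions share one search.

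\begin{lemma}\label{lem:resume}
Consider a fixed stretch $Y$ with range $[a,b]$ and an index of depth $d$. Suppose bottom arcs $g_1,\dots,g_q$ arrive online, with $g_1\le\dots\le g_q$ on $[a,b]$. We can decide for each whether it hits $Y$, in $O(q+d)$ total time.
\end{lemma}

\begin{proof}
Between tests we remember a node of the index and an interval $[l,r]$ on which that node represents $H_Y$. Initially these are the root and $X'$. The invariant is that the current arc, and every later arc, hits $Y$ if the abscissa of its center is outside $[l,r]$.

Let $g$ be the current arc. If the abscissa of its center is outside $[l,r]$, or the node is a leaf, we answer in $O(1)$ time. Otherwise let $\beta\in(l,r)$ be the key, and put
\[
t(x)=H_Y(\beta)+s(x-\beta).
\]
On $[a,b]$ we have $t\le F$, with equality somewhere. By concavity of $s$, the function $g-t$ is nondecreasing if the center of $g$ has abscissa at least $\beta$, and nonincreasing otherwise. There are three cases.
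\begin{enumerate}
\item \emph{$g(a)<t(a)$ and $g(b)<t(b)$.} Then $g<t\le F$ on $[a,b]$. We answer ``no'' and stay at this node.
\item \emph{$g(a)\ge t(a)$.} Every later arc satisfies this inequality too. If such an arc has its center to the right of $\beta$, it is at least $t$ on all of $[a,b]$, and so it hits $Y$. We set $r=\beta$, descend to the left, and continue with $g$.
\item \emph{$g(b)\ge t(b)$.} Symmetrically, we set $l=\beta$, descend to the right, and continue.
\end{enumerate}
Each step either answers a test or descends, and the search never ascends.
\end{proof}

Every stretch keeps one such search, which restarts when its index is modified.

\subsection{Inserting a disc}

\paragraph{Top, left, right, and full discs.}
By Lemma~\ref{lem:prop}, such a disc $D$ covers an interval of $F$ over $X_C$, which we find by $O(1)$ binary searches. Walking through the chains and their pieces within this interval answers the local query in $O(k+\log N)$ time. We then remove the interval from $Z$.

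If $D$ is a top disc, we also insert its arc into $F$ by Lemma~\ref{lem:stretch}. We add to $Z$ the projections of the arcs of $(\bd D\setminus U)\cap C$, which Lemma~\ref{lem:global} supplies in sorted order. In all cases a contiguous sequence of $O(k+1)$ chains is replaced by another such sequence. We build a balanced tree on the new chains and splice it in by splits and joins, in $O(k+\log N)$ time.

\paragraph{Bottom discs.}
Let $g$ be the new bottom arc.
\begin{enumerate}
\item Find the interval $J=\{g>G\}$ and update $G$. Only chains that meet $J$ can be affected.
\item List these chains. Mark the pieces that contain their endpoints, other than the two outermost endpoints, unless they are marked already.
\item For each listed chain, test its two end pieces against $g$ directly. Its other pieces, if any, lie in one stretch. Test that stretch by an ordinary search for the first and last chain, and by Lemma~\ref{lem:resume} for all other chains.
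\item If a stretch is hit, find a piece that is hit and mark it. Treat the two remaining stretches recursively, using ordinary searches. An in-order traversal of the recursion lists all hit pieces from left to right.
\item Intersect the hit pieces with their chain and with $D$. Report the resulting arcs, and splice in the new chains as above.
\end{enumerate}

The endpoints used in Step~2 lie in $J$ and in the interior of $W$. They are therefore crossings of $F$ with the old $G$, and are vertices of $U$ inside $D$. So they are valid witnesses, and only $O(k+1)$ chains are listed.

A piece in the interior of a chain lies strictly above the old $G$, so it is unmarked. This justifies Step~3, and Step~2 ensures that different chains use different stretches. For a chain other than the first and last, the stretch consists exactly of its interior pieces. We reach it in $O(1)$ time through the marked left end piece. Its range lies in $J$, where $g$ is above all earlier bottom arcs, so Lemma~\ref{lem:resume} applies. The first and last stretch may extend beyond their chains. The marks placed there are still valid, because $g$ is at most the new $G$.

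Apart from markings and the descents of resumed searches, the insertion takes $O(k+\log N)$ time. Step~4 spends $O(\log N)$ time per marking, and there are $O(N)$ markings. Resumed searches start $O(N)$ times in all, and each descends $O(\log N)$ levels. These costs total $O(N\log N)$. Summing over the values of $N$ and over all cells, and applying Lemma~\ref{lem:global}, proves our first main result.

\begin{theorem}\label{thm:ins}
The boundary and the area of a union of unit discs can be maintained under insertions in $O(n)$ space and $O(k+\log n)$ amortized time per insertion. That is, $n$ insertions with total structural change $K$ take $O(n\log n+K)$ time.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:stretch}}\label{sec:stretch}

\paragraph{The tree structure.}
We store the pieces in a tree whose degrees grow rapidly with the level, as in exponential search trees~\cite{And}. Put
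\[
L=\lceil\sqrt{\log N}\,\rceil,\qquad m_0=1,\qquad m_j=L^{2^{j-1}},\qquad b_j=m_j/m_{j-1}\quad(j\ge1).
\]
The pieces form level $0$. The root is at the first level $h$ with $m_h\ge cN$, where $cN$ bounds the number of pieces ever created. Thus $h=O(\log\log N)$ and $\sum_{j\le h}\log m_j=O(\log N)$. Initially, all nodes at level $j$ but the last have $b_j$ children. A node is split in half when it has more than $2b_j$ children, and is deleted when it has none. A node is marked if some piece below it is marked.

To insert a top arc $f$, let $J=\{f<F\}$, and assume $J\ne\emptyset$. Let $e,e'$ be the pieces containing the left and right ends of $J$. Trim them, and delete the pieces between them. If $e=e'$, put $f|_J$ under their parent. Otherwise let $w$ be their lowest common ancestor, and let $z$ be the right end of the range of the child of $w$ above $e$. Cut $f|_J$ at $z$, and put the two parts under the parents of $e$ and $e'$, respectively.

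By (P1), each trimmed piece leaves at most one remnant. The remnant reuses the old record, so pointers from chains remain valid, but we count it as a new piece. At most four pieces are created. Each is marked if its range contains the witness of a replaced piece.

The choice of $z$ has two consequences. First, apart from splits, the range of a surviving inner node never shrinks, so a marked node stays marked. Second, if no node of level $j$ is created or deleted, then all ranges at level $j$ are unchanged.

An \emph{event at level $j$} is the creation, deletion, or marking of a node at that level; both halves of a split count as created. Consider the sum of $\max(0,\deg v-b_j)$ over the nodes $v$ of level $j$. An additional child raises it by at most $1$, and a split lowers it by $b_j$. By induction on $j$, there are $O(N/m_j)$ nodes ever present at level $j<h$, and hence $O(N/m_j)$ events. The same count shows that the root never splits.

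\paragraph{The indexes.}
A \emph{group} is a maximal sequence of consecutive unmarked siblings. Each group has a composite of its nodes. The index of an unmarked inner node is that of the single group formed by its children. By Lemma~\ref{lem:comp}, a group of level-$j$ nodes has depth $O(\log m_{j+1})$ and can be rebuilt in $O(b_{j+1}\log m_{j+1})$ time.

A stretch is partitioned into groups whose parent is marked or is the root. There are at most two per level, since a marked parent straddles an end of the stretch. We find them by climbing from the two ends. The groups of level at least $1$ are consecutive, and their composite is the \emph{body} of the stretch. A body can be rebuilt in $O(\log N\log\log N)$ time.

The index of the stretch is the composite of its body and its at most two groups of level $0$. It has depth $O(\log N)$ and can be rebuilt in $O(\log N)$ time. Every node, group, and body is a member of at most one composite, so the total space is $O(N)$.

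\paragraph{Updates.}
An operation changes $O(1)$ groups per level, apart from those it discards. We process the levels bottom-up. If there is an event at level $j$, we rebuild the changed groups of that level. Otherwise the nodes of level $j$ keep their ranges, marks, and groups, and $F$ has been lowered in at most two consecutive nodes. Lemma~\ref{lem:comp} then updates their groups in $O(\log m_{j+1})$ time. These updates cost $O(\log N)$ per operation. Since $b_{j+1}=m_j$ for $j\ge1$, all rebuildings of groups cost
\[
\sum_{j<h}O\!\left(\frac N{m_j}\,b_{j+1}\log m_{j+1}\right)
=O(NL\log L)+\sum_{1\le j<h}O(N\log m_{j+1})=O(N\log N).
\]

Apart from discarded stretches, an operation affects $O(1)$ stretches, plus $O(1)$ for each split. If there is an event at some level $j\ge1$, we rebuild their bodies. There are $O(N/L)$ such events, so this costs $O((N/L)\log N\log\log N)=O(N\log N)$ in total. Otherwise every body keeps its members, and Lemma~\ref{lem:comp} updates it in $O(\log N)$ time.

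Finally, we rebuild the indexes of the affected stretches, $O(N)$ times in total. Discarding an object is charged to its creation, and the initial construction obeys the same bounds. \qed

\section{Maintaining the Union under Insertions and Deletions}\label{sec:dyn}

\subsection{The data structure}

Again fix a cell, and let $n$ count the discs that meet it. All trees in this section are height-balanced and use path copying. An update, split, or join allocates $O(\log n)$ nodes and leaves its input intact.

An \emph{envelope tree} stores the centers of the top discs in $x$-order. Since $f_c=h_c$, with the roles of $X$ and $X'$ exchanged, one key per node turns it into an index for $F$. By Lemma~\ref{lem:cross}, a key is computed in $O(\log n)$ time, so an update takes $O(\log^2 n)$ time. The arc of $F$ above a given abscissa, with its endpoints, is found in $O(\log n)$ time. This is a variant of the structures in~\cite{OvL,ACHM}.

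We keep envelope trees for the top, bottom, left, and right discs, using rotated coordinates for the last three. We also count the full discs. The remaining component is the following.

\begin{lemma}\label{lem:dyn}
The top and bottom discs can be maintained in $O(n)$ space and $O(\log^3 n)$ amortized time per update, so that the $r$ crossings of $F$ with $G$ over a query interval can be reported, from left to right, in $O((r+1)\log^2 n)$ time. The same bound holds for the crossings of $F$ with a query bottom arc.
\end{lemma}

\paragraph{Computing the window.}
If there is a full disc, then $W=\emptyset$. Otherwise we compute $X_C$ by binary search. Whether a point of $C$ lies in some right disc can be tested in $O(\log n)$ time. By (P3), a binary search with this test finds the arc of $F$ on which coverage by right discs begins, and a $y$-monotone part of that arc containing the transition.

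On this part, coverage is a monotone predicate of $y$. We descend the envelope tree of the right discs, using the predicate to compare each key with the transition. This identifies the disc responsible, and hence the transition point. Left discs are symmetric. We obtain $W$ in $O(\log^2 n)$ time.

\paragraph{Answering a local query.}
If $D$ is not a bottom disc, find the interval $J$ of $X_C$ that it covers, and report the crossings of $F$ and $G$ over $J\cap W$. Each is a vertex of $U$ in $D$.

If $D$ has bottom arc $g$, let $J=\{g>G\}$, and report the crossings of $F$ with both $G$ and $g$ over $J\cap W$. The former are vertices of $U$ in $D$, and the latter are points of $\bd U\cap\bd D$.

In either case at most $k$ crossings are reported. They divide $J\cap W$ into intervals, and one evaluation per interval tells whether it belongs to the answer. We list the arcs of $F$ over those that do. The query takes $O((k+1)\log^2 n)$ time. Together with Lemma~\ref{lem:global}, this proves our second main result.

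\begin{theorem}\label{thm:dyn}
The boundary and the area of a union of unit discs can be maintained under insertions and deletions in $O(n)$ space and $O(k\log^2 n+\log^3 n)$ amortized time per update.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:dyn}}

Call an operation a \emph{step} if it takes $O(\log^2 n)$ time and allocates $O(\log n)$ nodes. We describe updates of top discs; bottom discs are symmetric.

\paragraph{Arc trees.}
The \emph{arc tree} of $F$ has the arcs of $F$ as its leaves. For a node $v$, let $Y_v$ be the portion of $F$ below it. The node stores two keys, which make its subtree an index for both $H_{Y_v}$ and $H^+_{Y_v}$. By Lemma~\ref{lem:cross}, the keys are computed in time proportional to the height of $v$. So a tree on $m$ arcs is built in $O(m)$ time, and cutting at an abscissa or joining two trees is a step. When joining, we fuse adjacent leaves on the same circle. The arc tree of $G$ is defined by reflection.

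Since $Y_v$ is connected, the bottom arc centered at $(\tau,\eta)$ meets it exactly when
\[
H_{Y_v}(\tau)\le\eta\le H^+_{Y_v}(\tau).
\]
This is checked in $O(\log n)$ time. To report the $r$ crossings of a bottom arc with $F$ over an interval, we decompose the interval into $O(\log n)$ subtrees and two partial leaves, and descend wherever the check succeeds. This takes $O((r+1)\log^2 n)$ time. Deciding whether $r>0$ is a step.

\paragraph{Snapshots.}
An interval is \emph{simple} if $F$ or $G$ consists of a single arc over it. To \emph{test} a simple interval is to decide whether it contains a crossing of $F$ and $G$, which is a step. A \emph{snapshot} of a set $P$ of top and bottom discs consists of its two envelope trees, its two arc trees, and a tree of \emph{tiles}. The tiles are simple intervals with disjoint interiors. Each contains a crossing, and together they contain all crossings.

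A snapshot answers the queries of the lemma: all but two of the tiles meeting a query interval contribute a crossing, and each tile is processed with an arc tree.

To insert a top arc $f$, we update the envelope tree and replace $F$ by $f$ over $J=\{f<F\}$ in the arc tree. We then \emph{clear} $J$: we remove the tiles inside it, and trim and retest the at most two tiles that contain its ends. Finally, we test $J$ itself. This takes $O(1)$ steps.

\paragraph{Deleting with a helper.}
Suppose we also have a snapshot of a subset $P'\subseteq P$, the \emph{helper}, with envelopes $F'$ and $G'$. Call the discs of $P\setminus P'$ \emph{private}. Divide $X$ into \emph{$F$-zones}: the ranges of the private arcs of $F$, and the maximal intervals between them. The latter are \emph{inherited}, and $F=F'$ on them. Define $G$-zones in the same way.

Finding the zone that contains an abscissa is a step, by the following augmentation. For a node $v$ of the envelope tree, let $\nu_v(x)$ count the private arcs of its envelope that begin at or before $x$. Left of the key of $v$, this is the count for the left child. From the key on, it is the count for the right child plus a constant, which we store at $v$. Both a value of $\nu_v$ and the constant of a new node are computed in $O(\log n)$ time. Our snapshot will start as a copy of its helper, so nodes that it did not allocate have no private discs; we recognize them by a stamp and take their counts to be zero. Binary search on the count at the root now locates the previous and the next private arc.

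\begin{lemma}\label{lem:del}
Suppose there are initially $b$ private discs, and each deletion is first applied to the helper. Then $d$ deletions from $P$ take $O(b+d)$ steps.
\end{lemma}

\begin{proof}
We update the envelope tree. If the deleted top disc does not appear on $F$, we are done. Otherwise let $J$ be the range of its arc, and let $m$ be the number of private arcs of the new $F$ that meet the interior of $J$. At most $2m+3$ new $F$-zones meet $J$. We repair the arc tree over $J$ in $O(m+1)$ steps, creating the private arcs and cutting each inherited portion out of the helper's arc tree.

Next we clear $J$. Call a $G$-zone \emph{busy} if it contains the abscissa of a vertex of the new $F$ interior to $J$, and let $z$ be the number of busy zones. We find them in $O(z+1)$ steps, by repeatedly advancing to the next vertex of $F$ and then to the end of the $G$-zone containing it.

Cut $J$ at the ends of the busy zones and of the $F$-zones. This gives $O(m+z+1)$ intervals. An interval outside the busy zones has no vertex of $F$ in its interior, so it is simple. An interval within a private zone of $F$ or $G$ is also simple. We test all of these. On each remaining interval, $F=F'$ and $G=G'$. There we cut out the helper's tiles, trimming and retesting the two extreme ones. Joining the results restores the snapshot. The deletion takes $O(m+z+1)$ steps.

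Call a zone of one envelope \emph{empty} if its interior contains no abscissa of a vertex of the other envelope. Define
\[
\Phi=3\cdot\#\{\text{private discs absent from their envelope}\}+\#\{\text{empty zones}\}.
\]
Initially $\Phi=O(b+1)$. Deleting a disc absent from its envelope does not raise $\Phi$. Any other deletion changes it as follows.
\begin{itemize}
\item At least $m-2$ private discs newly appear on $F$, and no surviving disc disappears from it.
\item At most $2m+3$ of the $F$-zones are new. The others keep their status.
\item The only vertices that $F$ loses are at the ends of $J$, so at most two $G$-zones become empty.
\item All but two busy zones lie inside $J$. These were empty and no longer are.
\end{itemize}
Hence $\Phi$ increases by at most
\[
-3(m-2)+(2m+3)+2-(z-2)=13-m-z .
\]
Since $\Phi\ge0$, summing over the deletions proves the lemma.
\end{proof}

\paragraph{The sequence of snapshots.}
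A phase starts with $N\ge2$ discs, counting the dummies, and lasts for $M=\lceil N/(2\log N)\rceil$ updates. The number of discs is $\Theta(N)$ throughout the phase.

The \emph{base} snapshot holds the survivors $P_0$ among the initial discs, and has no helper. After a deletion from it, we list the $m$ arcs of the new envelope over $J$ and test the range of each. We build an arc tree and a tile tree on the results and splice them in. This takes $O((m+1)\log^2N)$ time and allocates $O(m+\log N)$ nodes. All but two of the $m$ arcs are new to the envelope, so $\sum m=O(N)$. The initial snapshot is built in the same way, with $J=X$. The base thus uses $O(N\log^2 N)$ time and $O(N+M\log N)=O(N)$ space per phase.

After $t$ updates of the phase, write $t=2^{j_1}+\dots+2^{j_r}$ with $j_1>\dots>j_r$, and divide the updates chronologically into batches of these sizes. Let $P_i$ consist of $P_{i-1}$ and the surviving discs inserted in batch $i$. We keep a snapshot of each $P_i$, with $P_{i-1}$ as its helper. The last snapshot represents the current set.

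A deletion is applied to the snapshots that contain the disc, in increasing order of $i$. After every update, we discard the snapshots whose batches have merged into the new last batch. We create the snapshot for that batch by copying the root pointers of its helper and inserting the surviving discs of the batch.

A snapshot for a batch of size $2^j$ has at most $2^j$ private discs and lives for at most $2^j$ updates. By Lemma~\ref{lem:del}, it takes $O(2^j)$ steps in its lifetime. A phase creates at most $M/2^j$ such snapshots for each $j$. Including the base, the phase therefore takes $O(M\log^3N)$ time. We charge this to the preceding phase, which has $\Theta(M)$ updates.

When a snapshot is discarded, we free all the nodes it allocated. Only later snapshots can refer to them, and those are discarded too. The live snapshots have distinct batch sizes, so they occupy $O(N+M\log N)=O(N)$ space. This completes the proof of Lemma~\ref{lem:dyn}. \qed

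\section{Lower Bounds}\label{sec:lb}

Both terms in Theorem~\ref{thm:ins} are necessary for reporting the boundary. The term $K$ is the output size. For the other term, insert $n$ discs centered on a slanted segment of length $1$. Then $K=O(n)$, and the pairs of discs that define the final vertices reveal the sorted order of the centers. So an algebraic computation tree needs depth $\Omega(n\log n)$.

We now show that the term $K$ remains necessary when only the area is required. Consider a deterministic real RAM whose instructions are arithmetic, comparisons, floor, square root, $\exp$, $\log$, and the trigonometric functions and their inverses. Its memory may initially contain arbitrary real numbers that depend on $S$. We need a lemma from differential algebra, proved by standard trace and norm arguments; see~\cite{Ros} for the background.

\begin{lemma}\label{lem:field}
Let $K_0=\mathbb C(z)\subseteq K_1\subseteq\dots\subseteq K_m$ be fields of meromorphic germs at a point. Suppose $K_i=K_{i-1}(\theta_i)$, where $\theta_i'/\theta_i\in K_{i-1}$ for $t$ of the indices, and $\theta_i'\in K_{i-1}$ for the others. If $u_1,\dots,u_r\in K_0^*$ are multiplicatively independent modulo squares and are all squares in $K_m$, then $r\le t$.
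\end{lemma}

\begin{proof}
All the fields are closed under differentiation. Let $V_i$ be the $\mathbb F_2$-vector space of square classes of $K_0^*$ that become squares in $K_i$. Write $\theta=\theta_i$. If $\theta$ is transcendental over $K_{i-1}$, then $K_{i-1}$ is algebraically closed in $K_i$, so $V_i=V_{i-1}$.

Suppose $\theta$ is algebraic of degree $d$. Its conjugates satisfy the same differential equation. If $\theta'\in K_{i-1}$, then $d\theta-\operatorname{Tr}\theta$ has derivative zero, so $\theta\in K_{i-1}$. If $\theta'/\theta\in K_{i-1}$, then $\theta^d/\operatorname{Norm}\theta$ has derivative zero, so $\theta^d\in K_{i-1}$. Since $K_{i-1}$ contains all roots of unity, the extension is then cyclic. It has at most one quadratic subextension, so $\dim V_i\le\dim V_{i-1}+1$. Hence $r\le\dim V_m\le t$.
\end{proof}

\begin{theorem}\label{thm:area}
Fix $S$, and fix a program and an initial memory that compute the area of $U\cup D(q)$ from the input $q$. For almost every $q\in\mathbb R^2$, the program executes at least $k^+/2$ instructions, where $k^+$ is the number of vertices created by inserting $D(q)$.
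\end{theorem}

\begin{proof}
There are countably many finite execution paths, where a path also records the addresses used and the values of the floor function. On a connected open set, an analytic function is either constant or has level sets of measure zero. By induction along a path, the inputs that follow it form an open set on which all registers are analytic in $q$, together with a null set. Thus almost every $q$ has a neighborhood on which the machine runs one straight-line program with analytic registers. We may also assume that the combinatorial structure of $U\cup D(q)$ is constant there.

Let $c_1,\dots,c_r$ be the centers of the discs that share a vertex of the union with $D(q)$. Let $\mu_i\in\{1,2\}$ count the vertices shared with $D(c_i)$, so that $r\ge k^+/2$. Choose orthonormal coordinates with origin $q$ such that the points $c_i=(a_i,b_i)$ have distinct $a_i$ and nonzero $b_i$. Let $A(z)$ be the area for the input $(z,0)$, and put
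\[
u_i(z)=\frac4{(z-a_i)^2+b_i^2}-1 .
\]
The moving circle meets $\bd D(c_i)$ at the ordinates $\frac12b_i\pm\frac12(a_i-z)\sqrt{u_i}$. Going counterclockwise, it leaves $D(c_i)$ at the point with the plus sign, and enters at the other.

The derivative $A'(z)$ is the integral of the horizontal component of the outer normal over the exposed arcs of the moving circle. Each such arc contributes the ordinate of its end minus that of its start. Consequently,
\[
A'(z)=\text{const}+\frac12\sum_{i=1}^r\mu_i\,(z-a_i)\sqrt{u_i(z)} .
\]

Since $0<|b_i|<2$, the zeros of $u_i$ are real, while its poles $a_i\pm b_i\sqrt{-1}$ are simple, nonreal, and distinct from those of the other $u_j$. So the $u_i$ are independent modulo squares in $K_0=\mathbb C(z)$. The Galois group of $K_0(\sqrt{u_1},\dots,\sqrt{u_r})$ therefore consists of all sign changes, and the $\sqrt{u_i}$ are linearly independent over $K_0$. No nontrivial sign change fixes $A'$. Hence $K_0(A')$ contains every $\sqrt{u_i}$.

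On the other hand, the program builds a tower as in Lemma~\ref{lem:field}. For a register $u$, adjoining $\sqrt u$, $e^u$, or $e^{u\sqrt{-1}}$ is an extension of the first kind. Adjoining $\log u$ or $\arctan u$ is of the second kind, and $\arcsin u$ or $\arccos u$ needs one of each. So $t$ is at most the number of instructions. The top field contains $A$, and therefore $A'$. The lemma gives $t\ge r\ge k^+/2$.
\end{proof}

Every destroyed vertex was created earlier, so the values of $k^+$ over a sequence of insertions sum to at least $K/2$.

\begin{corollary}
In this model, every data structure that outputs the exact area after each insertion takes $\Omega(n^2)$ time on some sequence of $n$ insertions, regardless of its space.
\end{corollary}

\begin{proof}
We use the construction of~\cite{ACHM}. First insert $n/2$ discs centered on the circle of radius $2$ about the origin, at distinct polar angles in $(\pi/4,3\pi/4)$. Then insert the discs centered at $(0,i\varepsilon)$, for $i=1,\dots,n/2$. For small $\varepsilon$, each of these creates two vertices with each of the first $n/2$ discs. This persists under small perturbations. Choose the perturbed centers one at a time, each outside the null set that Theorem~\ref{thm:area} gives for the current memory.
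\end{proof}

\section{Conclusion}\label{sec:concl}

The amortized cost of maintaining a union of unit discs under insertions is $\Theta(k+\log n)$. Deletions can be supported with polylogarithmic overhead, and the exact area cannot be maintained in sublinear time in the model of Section~\ref{sec:lb}. We have not settled the following questions.
\begin{itemize}
\item[(i)] Does the bound $O(k+\log n)$ extend to deletions? We do not claim that Theorem~\ref{thm:dyn} is optimal. Lemma~\ref{lem:resume} depends on $G$ only rising.
\item[(ii)] Can our amortized bounds be made worst-case? For a single insertion, we do not improve the worst-case guarantee of~\cite{ACHM}.
\item[(iii)] Does Theorem~\ref{thm:ins} hold for discs of arbitrary radii, where~\eqref{eq:M} fails?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{ACHM} P.~K. Agarwal, R.~Cohen, D.~Halperin, and W.~Mulzer. Maintaining the union of unit discs under insertions with near-optimal overhead. \emph{ACM Trans. Algorithms} 18(3), 2022. arXiv:1903.10943.
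\bibitem{And} A.~Andersson. Faster deterministic sorting and searching in linear space. In \emph{Proc. 37th FOCS}, 1996.
\bibitem{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms} 1, 1980.
\bibitem{BBJW} M.~de Berg, K.~Buchin, B.~M.~P. Jansen, and G.~Woeginger. Fine-grained complexity analysis of two classic TSP variants. \emph{ACM Trans. Algorithms} 17(1), 2021.
\bibitem{BBCW} S.~Bhore, K.~Bringmann, T.~M. Chan, and Y.~Wang. Dynamic and streaming algorithms for union volume estimation. arXiv:2602.16306, 2026.
\bibitem{DI} J.~Dallant and J.~Iacono. Conditional lower bounds for dynamic geometric measure problems. arXiv:2112.10095, 2021.
\bibitem{DSST} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.} 38, 1989.
\bibitem{Epp} D.~Eppstein. Incremental and decremental maintenance of planar width. \emph{J. Algorithms} 37, 2000.
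\bibitem{KLPS} K.~Kedem, R.~Livne, J.~Pach, and M.~Sharir. On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles. \emph{Discrete Comput. Geom.} 1, 1986.
\bibitem{OvL} M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. Syst. Sci.} 23, 1981.
\bibitem{Ros} M.~Rosenlicht. Integration in finite terms. \emph{Amer. Math. Monthly} 79, 1972.
\bibitem{SY} M.~I. Shamos and G.~Yuval. Lower bounds from complex function theory. In \emph{Proc. 17th FOCS}, 1976.
\bibitem{WZ} H.~Wang and Y.~Zhao. Dynamic unit-disk range reporting. In \emph{Proc. 42nd STACS}, 2025. arXiv:2501.00120.
\end{thebibliography}

\end{document}
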